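\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\textbf{Learning the climate of dynamical systems without structural stability}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

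\begin{abstract}
State-space systems trained on chaotic time series soon lose track of individual trajectories, yet they often forecast distributions well. Louw and Ortega explained this in the limit of an infinite horizon, for structurally stable systems that are conjugate to their proxy by a nonsingular map. They left open the case of the Lorenz system. We remove both hypotheses for a class of partially hyperbolic attractors that contains the classical Lorenz attractor, sampled at any time step. The main result shows that a readout with uniform error $\varepsilon$ and bounded $C^3$ norm produces density forecasts whose Wasserstein error is $O(\varepsilon^\gamma)$, for some $\gamma>0$, at all horizons simultaneously. The proxy then has an exponentially attracting measure of its own. If the readout is only $C^1$-close, the error is small at all but a small fraction of the horizons, and an example shows that exceptional horizons do occur. The proxy need not be invertible, and it need not preserve the embedded manifold.
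\end{abstract}

\tableofcontents

\section{Introduction}

A forecast of a chaotic system can be judged in two ways. One may ask for the state at a future time, the {\bfi weather}, or for its probability distribution, the {\bfi climate}. {\bfi State-space systems}, which include recurrent neural networks and reservoir computers, lose the first quickly but often retain the second \cite{Pathak}. Error bounds for point forecasts accordingly grow exponentially with the horizon \cite{BD,BCM}. A theory of {\bfi density forecasts} has to supply bounds that do not grow at all.

Louw and Ortega \cite[Theorem 4.3]{LO} obtained a result of this kind. If the true system is structurally stable and has a mixing or an attracting measure, then the error in the density forecasts of a $C^1$-close proxy converges as the horizon tends to infinity. The limit is small under strong structural stability. For ergodic and physical measures the same holds for Ces\`aro averages. Their theorem has four limitations.
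\begin{enumerate}
\item Structural stability fails for the Lorenz system, on which they test the theorem. They ask whether a weaker notion of stability suffices, and whether perturbations of the Lorenz map still have attracting measures.
\item The conjugacy between the system and its proxy is assumed to preserve null sets. For transitive $C^2$ Anosov diffeomorphisms, such a conjugacy matches the two physical measures. This forces the unstable Jacobians to agree along all corresponding periodic orbits \cite[Proposition 4.5]{Bowen}, which approximation alone cannot guarantee.
\item The proxy must be a diffeomorphism of the embedded copy of the phase space. This copy typically has large codimension, and an inexact readout leaves it.
\item The conclusion concerns the limit only. It does not cover intermediate horizons, and it gives no rate in terms of the readout error.
\end{enumerate}

Our main result, Theorem \ref{thm:main}, deals with all four. Write $\nu_t$ and $\hat\nu_t$ for the true and the forecast distributions at time $t$, and $h$ and $\hat h$ for an exact and a learnt readout. Under hypotheses that involve only the true system and $h$, we prove that
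\begin{equation}\label{eq:intro}
\sup_{t\ge1}W_1(\nu_t,\hat\nu_t)\le C\,\|\hat h-h\|_{C^0}^{\gamma}
\end{equation}
for initial distributions with Lipschitz densities and for all $\hat h$ near $h$ in a $C^3$-bounded set. Theorem \ref{thm:lorenz} verifies the dynamical hypotheses for {\bfi the classical Lorenz system with any sampling step}. When $\hat h$ is merely $C^1$-close to $h$, we show that the time average of $W_1(\nu_t,\hat\nu_t)$ is small. This second statement also covers every mixing hyperbolic attractor. Proposition \ref{prop:counter} shows that in the $C^1$ topology the time average cannot be replaced by a supremum, or even by an upper limit.

We now compare these results with other earlier work. In machine learning, Park, Yang and Chandramoorthy \cite{PYC} deduce statistical accuracy from $C^1$ accuracy for uniformly hyperbolic maps, under the assumption that shadowing orbits are typical. In dynamics, estimates like \eqref{eq:intro} for Anosov diffeomorphisms follow from spectral perturbation theory \cite{GL}. The Lorenz flow mixes exponentially \cite{AM16} and is statistically stable \cite{AS,BR,Ara}. Those stability results perturb the vector field. A learnt map is in general not the time-$\tau$ map of a flow, so it has neither a return map to a cross-section nor a flow direction with zero Lyapunov exponent.

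The closest result to \eqref{eq:intro} that we know is due to Tsujii and Zhang \cite{TZ}. They prove that smooth densities converge exponentially under every diffeomorphism that is close, in a high smoothness class, to the time-one map of a generic volume-preserving Anosov flow in dimension three. Bortolotti \cite{Bor} constructs physical measures for attractors with a neutral center, a Lipschitz stable foliation and transverse unstable leaves. Both settings have a uniformly expanding bundle, which the Lorenz attractor lacks because it contains an equilibrium. We need no such bundle and no genericity. We do need a smooth stable foliation, so our theorem does not contain that of \cite{TZ}. To our knowledge, neither \eqref{eq:intro} nor the existence of an attracting measure was known for general discrete-time perturbations of the Lorenz system. For $C^1$ perturbations, the closest results are the entropy inequalities for empirical measures in \cite{CYZ,HYY}. They concern time averages of distributions, whereas we bound the time average of the error.

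The proof of \eqref{eq:intro} collapses the stable leaves of the proxy and so replaces it by a Markov chain on finitely many disks. We show that this chain is {\bfi virtually expanding}, an open condition introduced by Tsujii \cite{Tsu}, who proved that it makes the Perron-Frobenius operator of a smooth map quasi-compact on a Sobolev space. The main new step is Lemma \ref{lmm:ve}, which derives virtual expansion from the entropy formula and a qualitative non-integrability condition. Its proof is in the spirit of Ledrappier's entropy approach to Furstenberg's theorem \cite{Led86}. A related dichotomy for suspensions of angle-multiplying maps appears in \cite{Tsu08}. The final perturbation argument follows Keller and Liverani \cite{KL}.

\medskip

{\bf Outline of the paper.} Section \ref{sec:prelim} fixes the setting and the hypotheses. Section \ref{sec:dyn} studies the transport of measures by perturbed maps, and Section \ref{sec:main} turns those results into statements on forecasting. Section \ref{sec:lorenz} treats the Lorenz system, and Section \ref{sec:concl} lists what remains open. Three technical lemmas are proved in Appendix \ref{sec:app}.

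\section{Preliminaries}\label{sec:prelim}

This section describes the forecasting scheme, then the geometric hypothesis, and finally the ergodic hypotheses.

\subsection{Forecasting distributions with state-space systems.}

Let $\M$ be a smooth Riemannian manifold, let $\phi\colon\M\to\M$ be a $C^3$ diffeomorphism onto its image, and let $\omega\colon\M\to\R^d$ be an observation function. Given a {\bfi state map} $f\colon\R^L\times\R^d\to\R^L$, a {\bfi generalized synchronization} is a map $\zeta\colon\M\to\R^L$ with $\zeta(\phi(m))=f(\zeta(m),\omega(\phi(m)))$. As in \cite{LO}, we assume that there is one which is an embedding.

An {\bfi exact readout} is a map $h$ into $\R^d$, defined on a neighborhood of $\zeta(\M)$, with $h\circ\zeta=\omega\circ\phi$. For an approximation $\hat h$ of $h$ we put
\[
\Phi(x)=f(x,h(x)),\qquad \hat\Phi(x)=f(x,\hat h(x)),
\]
so that $\Phi\circ\zeta=\zeta\circ\phi$. An initial distribution $\mu_0$ on $\M$ gives the true and forecast distributions
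\[
\nu_t=\omega_*\phi^t_*\mu_0=h_*\Phi^{t-1}_*\zeta_*\mu_0,\qquad \hat\nu_t=\hat h_*\hat\Phi^{t-1}_*\zeta_*\mu_0,\qquad t\ge1 .
\]
We compare them in the Wasserstein distance $W_1$. On a compact set, $W_1$ metrizes weak convergence, is jointly convex, and is at most the diameter times the total variation distance. It also satisfies
\begin{equation}\label{eq:readout}
W_1(h_*\xi,\hat h_*\xi')\le\|h-\hat h\|_{C^0}+\operatorname{Lip}(h)\,W_1(\xi,\xi').
\end{equation}

\subsection{Partially hyperbolic attractors.}

Throughout, $\Lambda\subset\M$ is an {\bfi attracting set}: $\Lambda=\bigcap_{n\ge0}\phi^n(K_0)$ for a compact set $K_0$ that $\phi$ maps into its interior. Its basin is the open set of points whose orbits approach $\Lambda$. For $q\ge0$ we consider the following condition.
\begin{enumerate}
\item[{\bf H1}$(q)$.] There is a continuous invariant splitting $T_\Lambda\M=E^s\oplus E$ into nonzero bundles, and there are $C>0$ and $\theta_0<1$, such that $\|D\phi^n|_{E^s_x}\|\,\beta_n(x)\le C\theta_0^n$ for all $x\in\Lambda$ and $n\ge1$, where
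\[
\beta_n(x)=\max\Big\{1,\ \|(D\phi^n|_{E_x})^{-1}\|\,\max\big(1,\|D\phi^n|_{E_x}\|\big)^q\Big\}.
\]
\end{enumerate}
We write $k=\dim E$ and $J=|\det D\phi|_E|$. Condition {\bf H1}$(0)$ says that $E^s$ is contracted and is dominated by $E$. It implies that $E^s$ has a unique continuous invariant extension to a neighborhood of $\Lambda$. For $q>1$ it is the usual bunching condition, under which this extension is tangent to a $C^1$ foliation, the {\bfi stable foliation} (see \cite{AM17} and Lemma \ref{lmm:foliation}). Vectors in $E$ need not be expanded.

\subsection{Ergodic hypotheses.}

{\bf The natural measure.} Let $\mu$ be an invariant probability measure on $\Lambda$. We write $\Ent_m$ for the Kolmogorov-Sinai entropy of an invariant measure $m$. We write $E^u\subseteq E$ for the sum of the Oseledets spaces of $\mu$ with positive exponents.

When the stable foliation is $C^1$, holonomy along a path from $x$ to $x'$ in a stable leaf has a derivative $T_x\M/E^s_x\to T_{x'}\M/E^s_{x'}$. We call $E^u$ {\bfi holonomy invariant} if there is a set $\Gamma$ of full $\mu$-measure such that this derivative sends $E^u_x$ to $E^u_{x'}$ whenever $x,x'\in\Gamma$.
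\begin{enumerate}
\item[{\bf H2.}] Every invariant probability measure $m$ on $\Lambda$ satisfies $\Ent_m(\phi)\le\int\log J\,dm$, with equality exactly when $m=\mu$.
\item[{\bf H3.}] $(\phi,\mu)$ is a K-system, and the entropy of $\phi\times\phi$ is upper semicontinuous on the invariant measures of $\Lambda\times\Lambda$.
\item[{\bf H4.}] The measure $\mu$ is mixing. It is {\bfi attracting}: $\phi^t_*\nu\to\mu$ for every probability measure $\nu$ on the basin that is absolutely continuous with respect to volume. Moreover, either $E^u=E$, or else $E^u$ has codimension one in $E$, the remaining exponent in $E$ is zero, and $E^u$ is not holonomy invariant.
\end{enumerate}
The semicontinuity in {\bf H3} holds for expansive maps \cite{Walters} and for $C^\infty$ maps of compact manifolds \cite{New}. A topologically mixing hyperbolic attractor with its SRB measure satisfies {\bf H1}$(0)$ and {\bf H2}--{\bf H4} \cite{Bowen,Ruelle}. If $k=1$, it also satisfies {\bf H1}$(q)$ for some $q>1$.

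\medskip

{\bf Initial distributions.} Fix a nonempty open set $\Omega$ whose closure is a compact subset of the basin. A {\bfi carrier} is either $\Omega$ or a $k$-dimensional $C^2$ submanifold contained in $\Lambda$ and tangent to $E$. A probability measure is {\bfi regular} if it has a compactly supported Lipschitz density with respect to the volume of a carrier. It is {\bfi admissible} if it is a mixture (an integral) of probability measures, each absolutely continuous on some carrier.

Every absolutely continuous distribution on $\Omega$ is admissible. For hyperbolic attractors and for the Lorenz attractor, so is every distribution that is absolutely continuous with respect to the SRB measure. These are the two kinds of initial distribution used in \cite{LO}.

\section{Transport of measures by perturbed dynamical systems.}\label{sec:dyn}

In this section we set the readouts aside. We identify $\M$ with a $C^r$ embedded submanifold $X\subset\R^L$, and we let $F\colon V\to\R^L$ be a $C^r$ map on an open set $V\supset X$ with $F|_X=\phi$. We take $r=1$ in Section \ref{subsec:avg} and $r=3$ in Section \ref{subsec:all}. Norms of maps are taken on a fixed compact neighborhood $K\subset V$ of the compact set $\Lambda\cup\bigcup_{t\ge0}\phi^t(\overline\Omega)$. The perturbations $G$ of $F$ need not be injective or preserve $X$.

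We require the directions transverse to $X$ to behave like stable directions.
\begin{enumerate}
\item[{\bf N}$(q)$.] The map $\mathcal N_n(x)\colon\R^L/T_xX\to\R^L/T_{\phi^nx}X$ induced by $DF^n$ satisfies $\|\mathcal N_n(x)\|\,\beta_n(x)\le C\theta_0^n$ for all $x\in\Lambda$ and $n\ge1$, with constants $C>0$ and $\theta_0<1$.
\end{enumerate}
The following lemma is proved in Appendix \ref{app:ambient}.

\begin{lemma}\label{lmm:ambient}
Assume {\rm{\bf H1}$(q)$} and {\rm{\bf N}$(q)$}.
\begin{enumerate}
\item[(i)] $\Lambda$ has arbitrarily small open neighborhoods $U$ in $\R^L$ with $F(\overline U)\subset U$ and $\bigcap_nF^n(\overline U)=\Lambda$.
\item[(ii)] There is a continuous splitting $\R^L=\cS_x\oplus E_x$ over $\Lambda$ with $E^s\subseteq\cS$ and $DF(\cS_x)\subseteq\cS_{Fx}$, such that $\|DF^n|_{\cS_x}\|\,\beta_n(x)\to0$ uniformly on $\Lambda$.
\end{enumerate}
\end{lemma}

Fix such a $U\subset K$. If $G$ is uniformly close to $F$, then $G(\overline U)\subset U$, and the $G$-orbits starting in $\overline\Omega$ stay in $K$ and enter $U$ within a bounded time.

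\subsection{Average error bounds for $C^1$ perturbations.}\label{subsec:avg}

\begin{theorem}[Stability at most horizons]\label{thm:avg}
Assume {\rm{\bf H1}$(0)$}, {\rm{\bf N}$(0)$}, {\rm\bf H2} and {\rm\bf H3}. For every $\delta>0$ there is $\varepsilon>0$ with the following property. If $G$ is $C^1$ with $\|G-F\|_{C^1}\le\varepsilon$ and $\xi$ is admissible, then
\[
\limsup_{T\to\infty}\frac1T\sum_{t=0}^{T-1}W_1(G^t_*\xi,\mu)\le\delta,
\qquad
\limsup_{T\to\infty}W_1\Big(\frac1T\sum_{t=0}^{T-1}\delta_{G^tx},\,\mu\Big)\le\delta\quad\text{for $\xi$-a.e. }x .
\]
\end{theorem}

We first prove a lemma about pairs of orbits. Its volume estimate is of a classical type (see \cite{Bowen,CYZ}), and the use of equilibrium states of the product system goes back to Ledrappier \cite{Led77}.

\begin{lemma}\label{lmm:pairs}
Under the hypotheses of Theorem \ref{thm:avg}, let $v$ be continuous on $K\times K$ with $\int v\,d(\mu\times\mu)<0$. Put $v_n(x,x')=\sum_{t<n}v(G^tx,G^tx')$. There is $\varepsilon>0$ such that $\limsup_nv_n/n\le0$ holds $(\xi\times\xi)$-a.e.\ whenever $\|G-F\|_{C^1}\le\varepsilon$ and $\xi$ is admissible.
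\end{lemma}

\noindent{\bf Proof.} {\it Step 1: negative pressure.} Put $j(x,x')=\log J(x)+\log J(x')$. An invariant measure $m$ on $\Lambda\times\Lambda$ with marginals $m_1,m_2$ satisfies
\[
\Ent_m(\phi\times\phi)\le\Ent_{m_1}(\phi)+\Ent_{m_2}(\phi)\le\int j\,dm .
\]
If equality holds throughout, then $m_1=m_2=\mu$. A joining of two K-systems of finite entropy whose entropy is the sum of theirs is the product joining \cite{Berg}, so in that case $m=\mu\times\mu$.

We claim that the topological pressure of $bv-j$ on $\Lambda\times\Lambda$ is negative for some $b>0$. If not, the variational principle \cite{Walters} and {\bf H3} give for each $b>0$ an invariant measure $m_b$ with
\[
b\int v\,dm_b\ge\int j\,dm_b-\Ent_{m_b}(\phi\times\phi)\ge0 .
\]
A weak limit $m$ as $b\to0$ has $\Ent_m(\phi\times\phi)\ge\int j\,dm$ and $\int v\,dm\ge0$. The first inequality gives $m=\mu\times\mu$, which contradicts the second. We fix $b$ as in the claim and call the pressure $-6\kappa$.

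{\it Step 2: a volume bound.} Extend $\cS$, $E$ and $J$ continuously to a neighborhood of $\Lambda$. Let $\mathcal C_x$ be the cone of vectors whose $\cS_x$-component has at most $a$ times the length of their $E_x$-component. Choose $N$ with $\|DF^N|_{\cS}\|\,\|(DF^N|_E)^{-1}\|\le1/2$ on $\Lambda$. By the mean value formula, $G^N$ acts on short chords near $p\in\Lambda$ by matrices close to $DF^N(p)$. Hence, taking $a$ small and then $r_0$, $U$ and $\varepsilon$ small, we have the following for $x,x'\in U$.
\begin{enumerate}
\item[(a)] If $0\ne x'-x\in\mathcal C_x$ and $|x'-x|<r_0$, then $0\neq G^Nx'-G^Nx\in\mathcal C_{G^Nx}$. The same holds for tangent vectors.
\item[(b)] The Jacobian of $DG^N(x)$ on any $k$-plane in $\mathcal C_x$ is at least $e^{-\kappa N}\prod_{t<N}J(G^tx)$.
\item[(c)] The function $bv-j$ changes by at most $\kappa$ when each argument moves by less than $r_0$.
\end{enumerate}
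Call a $k$-dimensional $C^1$ disk $D\subset U$ {\bfi flat} if its tangent vectors and its chords lie in the cones. Let $n$ be a multiple of $N$, and let $A$ be a Borel subset of a flat disk with $\operatorname{diam}G^tA<r_0$ for $0\le t\le n$. By (a), $G^n$ is injective on $A$, and $G^nA$ is a uniformly Lipschitz graph over a subset of a $k$-plane of bounded diameter. The area formula and (b) give
\begin{equation}\label{eq:volume}
\int_A\prod_{t<n}J(G^tx)\,dx\le Ce^{\kappa n}.
\end{equation}

{\it Step 3: covering.} By the definition of pressure, there are a multiple $n_0$ of $N$ and a finite $(n_0+1,r_0/4)$-spanning set $\mathcal E\subset\Lambda\times\Lambda$, for the maximum metric, such that
\[
\sum_{e\in\mathcal E}\exp\sum_{t<n_0}(bv-j)\big((\phi\times\phi)^te\big)\le e^{-5\kappa n_0}.
\]
Shrink $U$ and then $\varepsilon$ so that every $(G\times G)$-orbit in $U\times U$ stays within $r_0/3$ of the orbit of some $e\in\mathcal E$ at the times $0,\dots,n_0$.

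Let $D,D'$ be flat disks and let $n=ln_0$. Treating the $l$ time blocks one by one, we cover $D\times D'$ by product sets $A\times A'$ indexed by $\mathcal E^l$, where \eqref{eq:volume} applies to both $A$ and $A'$. Writing $bv=(bv-j)+j$ and using (c), we get
\[
\int_{D\times D'}e^{bv_n}\le e^{-5\kappa n}\,e^{\kappa n}\,C^2e^{2\kappa n}.
\]
This is summable in $l$. So almost everywhere on $D\times D'$ we have $v_{ln_0}\le0$ for all large $l$, and hence $\limsup v_n/n\le0$.

{\it Step 4: carriers.} A carrier contained in $\Lambda$ is a countable union of flat disks. For a large fixed $t_0$, the set $\overline\Omega$ is covered by finitely many charts foliated by $k$-disks whose images under $F^{t_0}$ lie in $U$ and are flat for the aperture $a/2$. For small $\varepsilon$ their images under $G^{t_0}$ are flat. If $t_0$ is a multiple of $N$, then by (a) the map $G^{t_0}$ also sends small pieces of carriers in $\Lambda$ to flat disks. By Fubini's theorem, the Borel set where $\limsup v_n/n>0$ is null in every product of two carriers. It is therefore null for $\xi\times\xi$. $\quad\blacksquare$

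\medskip

\noindent{\bf Proof of Theorem \ref{thm:avg}.} By Kantorovich duality and the Arzel\`a-Ascoli theorem, there are $1$-Lipschitz functions $u_1,\dots,u_p$ with $\int u_i\,d\mu=0$ such that $W_1(\nu,\mu)\le\delta/2+\max_i\int u_i\,d\nu$ for all probability measures $\nu$ on $K$. Lemma \ref{lmm:pairs} with $v(x,x')=u_i(x)-\delta/2$ gives the second assertion.

For the first, take $v(x,x')=u_i(x)u_i(x')-\delta^2/(4p)$ and integrate against $\xi\times\xi$. Since $v$ is bounded, Fatou's lemma gives
\[
\limsup_{T\to\infty}\frac1T\sum_{t<T}\Big(\int u_i\,dG^t_*\xi\Big)^2\le\frac{\delta^2}{4p}.
\]
Sum over $i$ and apply the Cauchy-Schwarz inequality. $\quad\blacksquare$

\subsection{Error bounds at all horizons.}\label{subsec:all}

\begin{theorem}[Stability at all horizons]\label{thm:all}
Let $X$ and $F$ be $C^3$. Assume {\rm{\bf H1}$(q)$} and {\rm{\bf N}$(q)$} for some $q>1$, together with {\rm\bf H2} and {\rm\bf H4}. For each $R\ge\|F\|_{C^3}$ there are $\varepsilon_0>0$ and $\theta,\gamma\in(0,1)$ such that every $C^3$ map $G$ with
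\begin{equation}\label{eq:class}
\|G\|_{C^3}\le R,\qquad \varepsilon:=\|G-F\|_{C^0}\le\varepsilon_0
\end{equation}
has an invariant probability measure $\mu_G$ with the following properties.
\begin{enumerate}
\item[(i)] For each regular $\xi$ there is a constant $C$, independent of $G$, such that
\[
W_1(G^t_*\xi,\mu_G)\le C\theta^t,\qquad \sup_{t\ge0}W_1(F^t_*\xi,G^t_*\xi)\le C\varepsilon^\gamma,\qquad W_1(\mu,\mu_G)\le C\varepsilon^\gamma .
\]
\item[(ii)] For each admissible $\xi$ we have $G^t_*\xi\to\mu_G$. Moreover $\sup_{t\ge0}W_1(F^t_*\xi,G^t_*\xi)\to0$ as $\varepsilon\to0$.
\end{enumerate}
\end{theorem}

The proof rests on four lemmas. We may assume that $\alpha:=q-1\in(0,1)$. From now on $G$ satisfies \eqref{eq:class}, constants do not depend on $G$, and $\varepsilon_0$ is decreased finitely many times. By the Arzel\`a-Ascoli theorem, $G\to F$ in $C^2$ on compact subsets of the interior of $K$ as $\varepsilon\to0$.

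\medskip

{\bf The stable foliation of the proxy.} The first lemma adapts the invariant section method to maps that are not invertible. It is proved in Appendix \ref{app:foliation}.

\begin{lemma}\label{lmm:foliation}
There are a neighborhood $U$ as in Lemma \ref{lmm:ambient}, constants $N_0\in\mathbb N$, $r_0>0$ and $C_0\ge1$, and for each $G$ a $C^1$ field $\cS^G$ of subspaces of codimension $k$ on $U$, with the following properties. Let $d_G(x,x')\in[0,\infty]$ be the infimum of the lengths of the paths in $U$ from $x$ to $x'$ that are tangent to $\cS^G$.
\begin{enumerate}
\item[(i)] $\cS^G_x$ is the preimage of $\cS^G_{G^{N_0}x}$ under $DG^{N_0}(x)$, and $\|DG^{N_0}|_{\cS^G}\|\le1/2$. On $\Lambda$ we have $\cS^F=\cS$.
\item[(ii)] For each $p\in\Lambda$ the ball $B(p,r_0)$ lies in $U$, and there is a submersion $\pi^G_p\colon B(p,r_0)\to p+E_p$ with $\ker D\pi^G_p=\cS^G$. It fixes the points of $p+E_p$, and $d_G(x,\pi^G_px)\le C_0|x-p|$.
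\item[(iii)] The maps $\pi^G_p$ are uniformly bounded in $C^{1+\alpha}$, and $\pi^G_p\to\pi^F_p$ in $C^1$ as $\varepsilon\to0$.
\end{enumerate}
\end{lemma}

In particular $G^{N_0}$ contracts $d_G$ by a factor $1/2$, and
\begin{equation}\label{eq:sameleaf}
|x-p|+d_G(x,x')<r_0\quad\Longrightarrow\quad\pi^G_px=\pi^G_px' .
\end{equation}
Near $\Lambda$, the field $\cS^F\cap TX$ is a continuous extension of $E^s$ that is invariant under $D\phi^{N_0}$. By domination it is the tangent field of the stable foliation of $\phi$. After decreasing $r_0$, the set $X\cap B(p,r_0)$ lies in the basin, and the restriction of $\pi^F_p$ to it is a submersion that defines this foliation.

\medskip

{\bf A Markov chain on disks.} Choose $r_1\le r_0/(10C_0^2)$ so small that, for all $p\in\Lambda$, the disk $(p+E_p)\cap\overline B(p,2C_0r_1)$ is contained in $\pi^F_p(X\cap B(p,r_0))$. Choose $p_1,\dots,p_I\in\Lambda$ and smooth functions $\psi_j\ge0$ supported in $B(p_j,r_1)$, with $\sum_j\psi_j=1$ near $\Lambda$. Write $\pi_j=\pi^G_{p_j}$. We regard the planes $p_j+E_{p_j}$ as disjoint copies of $\R^k$, and we let $Y$ be the disjoint union of the corresponding disks. Finally, choose a multiple $N$ of $N_0$ so large that, for $\varepsilon_0$ small, $\sum_j\psi_j=1$ on $G^N(U)$ and
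\begin{equation}\label{eq:N}
d_G(x,x')\le4C_0r_1\quad\Longrightarrow\quad d_G(G^Nx,G^Nx')\le r_1\ \text{ and }\ \sum_j|\psi_j(G^Nx)-\psi_j(G^Nx')|\le\frac1{4I}.
\end{equation}

The chain moves from $y\in U$ to $\pi_j(G^Ny)\in Y$ with probability $\psi_j(G^Ny)$. We write $\cL_G$ for its action on measures. Each step applies $G^N$ and then slides at most $C_0r_1$ along a stable leaf. By induction, every path of the chain satisfies
\begin{equation}\label{eq:track}
d_G(y_n,G^{Nn}y_0)\le2C_0r_1 .
\end{equation}

We next split the chain into injective branches. By Lemma \ref{lmm:foliation}(i) and (ii), the restriction of $\pi_j\circ G^N$ to a neighborhood of $Y$ in the planes is a local diffeomorphism wherever it is defined. Cover $Y$ by finitely many small balls $O$ in the planes. Choose smooth functions $\lambda_O\ge0$, compactly supported in $O$, whose sum is at most $1$ and equals $1$ on $Y$. A {\bfi letter} is a pair $a=(O,j)$ such that $F^N(O)$ meets $B(p_j,2r_1)$. We put
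\[
g_a=\pi_j\circ G^N|_O,\qquad \chi_a=\lambda_O\cdot(\psi_j\circ G^N).
\]
If the balls and $\varepsilon_0$ are small, then $G^N(O)\subset B(p_j,3r_1)$ and $g_a$ embeds $\overline O$ for every letter, while $\psi_j\circ G^N$ vanishes on $O$ for all other pairs. Thus $\sum_a\chi_a=1$ on $Y$ and $g_a(\supp\chi_a)\subset Y$.

For a word $b$ of length $n$, let $g_b$ be the composition of the maps $g_a$, and let $\chi_b$ be the product of the weights $\chi_a$ along the path. On densities supported in $Y$ we have
\[
\cL_G^n\rho=\sum_{|b|=n}(g_b)_*(\chi_b\rho),\qquad\sum_{|b|=n}\chi_b\le1 .
\]

{\bf Virtual expansion.} In analogy with \cite{Tsu}, we define
\[
B^G_n(s)=\sup_{y\in Y,\ |\eta|=1}\ \sum_{|b|=n}\frac{\chi_b}{|\det Dg_b|}\,\big|Dg_b^\top\eta\big|^{-2s}.
\]
Each term is evaluated at $g_b^{-1}(y)$, and it is zero if that point does not exist. The terms are continuous in $(y,\eta)$ and in $G$. Hence $B_n^G(s)\to B^F_n(s)$ as $\varepsilon\to0$. The sequence $B_n^G(s)$ is submultiplicative in $n$.

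\begin{lemma}\label{lmm:ve}
There is $s\in(0,\alpha)$ such that $B_n^F(s)\to0$ as $n\to\infty$.
\end{lemma}

The idea is that a failure of the lemma produces a stationary backward chain along which a covector does not grow. The entropy formula identifies this chain with $\mu$ and makes the covector independent of the past. On the other hand, the covector must annihilate $E^u$, and by {\bf H4} the space $E^u$ does depend on the past.

\medskip

\noindent{\bf Proof.} In this proof $G=F$, and we write $\sF=F^N$.

{\it Step 1: reduction to stationary laws.} Let $\mathcal Z$ be the compact set of pairs $(z,a)$ with $z=(y,\eta)$, $|\eta|=1$ and $y\in g_a(\supp\chi_a)$. With $y'=g_a^{-1}(y)$, define on $\mathcal Z$ the continuous functions
\[
T_az=\Big(y',\frac{Dg_a(y')^\top\eta}{|Dg_a(y')^\top\eta|}\Big),\qquad e=\log|Dg_a(y')^\top\eta|,\qquad w=\frac{\chi_a(y')}{|\det Dg_a(y')|}.
\]
A probability measure $Q$ on $\mathcal Z$ is {\bfi stationary} if $z$ and $T_az$ have the same law. With $H$ denoting Shannon entropy, put
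\[
\mathcal I(Q)=H_Q(a\mid z)+\int\log w\,dQ\in[-\infty,\infty).
\]
The conditional entropy is the infimum of $-\int\log p(a|z)\,dQ$ over continuous positive probability kernels $p$. The function $\log w$ is upper semicontinuous and bounded above. So $\mathcal I$ is concave and upper semicontinuous. In Steps 2--4 we prove that every stationary $Q$ satisfies
\begin{equation}\label{eq:claim}
\mathcal I(Q)\le0,\qquad\text{and}\qquad\mathcal I(Q)=0\ \Longrightarrow\ \int e\,dQ>0 .
\end{equation}

Assume \eqref{eq:claim} and suppose that the lemma fails. By submultiplicativity, $B^F_n(s)\ge1$ for all $n$ and all $s\in(0,\alpha)$. Fix $s$ and $n$, and let $z^0$ attain the supremum. Draw a word with probability proportional to its term in the sum. Read its letters backward in time as $a^1,\dots,a^n$, and put $z^i=T_{a^i}z^{i-1}$. Then
\[
0\le\log B^F_n(s)=H(a^1,\dots,a^n)+\sum_{i=1}^n\mathbb E\,(\log w-2se)(z^{i-1},a^i).
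\]
Since $z^{i-1}$ is a function of $a^1,\dots,a^{i-1}$, the entropy term is at most $\sum_iH(a^i\mid z^{i-1})$. By concavity, the average $Q_n$ of the laws of the pairs $(z^{i-1},a^i)$ satisfies $\mathcal I(Q_n)\ge2s\int e\,dQ_n$.

A weak limit $Q^s$ of the $Q_n$ is stationary and satisfies the same inequality. By \eqref{eq:claim}, $\int e\,dQ^s\le0$. Since $e$ is bounded, a weak limit $Q$ of the $Q^s$ as $s\to0$ is stationary with $\mathcal I(Q)\ge0$ and $\int e\,dQ\le0$. This contradicts \eqref{eq:claim}.

{\it Step 2: from the chain to an orbit.} Let $Q$ be stationary. It defines a stationary process $(z_n,a_n)_{n\in\mathbb Z}$, with $z_n=(y_n,\eta_n)$, that is Markov in backward time. The pair $(z_{n+1},a_n)$ has law $Q$, we have $z_n=T_{a_n}z_{n+1}$, and the law of $a_n$ given $(z_i,a_i)_{i>n}$ is $Q(\,\cdot\mid z_{n+1})$. In particular $y_{n+1}=g_{a_n}(y_n)\in Y$. Let $j_n$ be the index of the disk that contains $y_n$. It is determined by $a_{n-1}$.

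Since $d_F(\sF y_n,y_{n+1})\le C_0r_1$, the limits $x_n=\lim_{i\to\infty}\sF^iy_{n-i}$ exist. They lie in $\Lambda$ and satisfy $\sF x_n=x_{n+1}$. So the law $m$ of $x_0$ is $\phi^N$-invariant. Applying \eqref{eq:track}, \eqref{eq:sameleaf} and \eqref{eq:N} to the approximating points, we get
\begin{equation}\label{eq:xy}
|x_n-p_{j_n}|\le4C_0r_1,\qquad y_n=\pi_{j_n}(x_n),\qquad|\psi_j(\sF y_{n-1})-\psi_j(x_n)|\le\frac1{4I}\ \text{ for all }j .
\end{equation}
For $x$ near $x_n$ we have $d_F(x,\pi_{j_n}x)\le5C_0^2r_1$. So \eqref{eq:sameleaf} gives $\pi_{j_{n+1}}\circ\sF=g_{a_n}\circ\pi_{j_n}$ near $x_n$. Put $\Pi_n=D\pi_{j_n}(x_n)|_{E_{x_n}}$. These maps are invertible, they and their inverses are uniformly bounded, and
\begin{equation}\label{eq:conj}
Dg_{a_n}(y_n)=\Pi_{n+1}\circ D\sF|_{E_{x_n}}\circ\Pi_n^{-1}.
\end{equation}
Let $\bar m=\frac1N\sum_{i<N}\phi^i_*m$. By \eqref{eq:conj} and stationarity, $\mathbb E\log|\det Dg_{a_0}(y_0)|=N\int\log J\,d\bar m$.

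{\it Step 3: entropy.} Let $\mathcal F$ be the $\sigma$-algebra generated by $y_0$ and $(a_n)_{n\ge0}$. The variables $(z_n,a_n)_{n\ge0}$ generate the same $\sigma$-algebra as $\mathcal F$ and $\eta_0$. Therefore
\begin{align}
H_Q(a\mid z)=H(a_{-1}\mid\mathcal F,\eta_0)&\le H(a_{-1}\mid\mathcal F)\label{eq:e1}\\
&\le H\big(a_{-1}\mid(a_n)_{n\ge0}\big)\notag\\
&\le\Ent_m(\phi^N)+H\big(a_0\mid x_0,(a_n)_{n<0}\big)\notag\\
&\le\Ent_m(\phi^N)-\mathbb E\log\chi_{a_0}(y_0).\label{eq:e2}
\end{align}
The quantity in the second line is the entropy of the process $(a_n)$. The third line is the entropy of the joint process $(x_n,a_n)$, written out by the Abramov-Rokhlin formula. The last inequality is Gibbs' inequality. It applies because $y_0$ is a function of $(x_0,a_{-1})$ and $\sum_a\chi_a(y_0)=1$. By {\bf H2},
\[
\mathcal I(Q)\le N\Big(\Ent_{\bar m}(\phi)-\int\log J\,d\bar m\Big)\le0 .
\]

Suppose now that $\mathcal I(Q)=0$. Then $\bar m=\mu$, so $m\ll\mu$. As $\mu$ is ergodic for $\phi^N$, we get $m=\mu$. Moreover \eqref{eq:e1} and \eqref{eq:e2} are equalities, which has two consequences.
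\begin{enumerate}
\item[(A)] By stationarity and the chain rule, $H(a_{-n},\dots,a_{-1}\mid\mathcal F,\eta_0)=H(a_{-n},\dots,a_{-1}\mid\mathcal F)$ for all $n$. So $\eta_0$ and $(a_n)_{n<0}$ are conditionally independent given $\mathcal F$.
\item[(B)] For every $n$, the law of $a_n$ given $x_0$ and $(a_i)_{i<n}$ is $(\chi_a(y_n))_a$. So $\mathcal F$ and $(x_0,(a_n)_{n<0})$ are conditionally independent given $y_0$.
\end{enumerate}

{\it Step 4: the covector grows.} Suppose in addition that $\int e\,dQ\le0$. By \eqref{eq:conj},
\[
\sum_{i=1}^ne(z_{1-i},a_{-i})=\log\big|(D\sF^n|_{E_{x_{-n}}})^\top\Pi_0^\top\eta_0\big|+O(1).
\]
Divide by $n$ and let $n\to\infty$. By Birkhoff's theorem, the limit has expectation $\int e\,dQ$. By Oseledets' theorem, it is $N$ times the largest exponent in $E$ whose Oseledets space at $x_0$ is not annihilated by $\Pi_0^\top\eta_0$. These exponents are nonnegative by {\bf H4}. So the limit vanishes almost surely, and $\eta_0\perp\Pi_0E^u_{x_0}$. This is impossible if $E^u=E$. In the remaining case of {\bf H4},
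\[
P:=\eta_0^\perp=\Pi_0E^u_{x_0}.
\]

The hyperplane $P$ is a function of $\eta_0$. It is also a function of $y_0$ and $(a_n)_{n<0}$, since these determine $x_0$. By (A), $P$ is conditionally independent of itself given $\mathcal F$, so it is $\mathcal F$-measurable. It is a function of $(x_0,a_{-1})$ as well, so by (B) it is conditionally independent of itself given $y_0$. Hence $P=\mathsf P(y_0)$ almost surely, for a measurable field of hyperplanes $\mathsf P$ on $Y$.

By (B) and \eqref{eq:xy}, the conditional probability of $j_0=j$ given $x_0$ is at least $\psi_j(x_0)-1/(4I)$. So there is a $\phi$-invariant set $\Gamma$ of full $\mu$-measure such that
\[
D\pi_j(x)E^u_x=\mathsf P(\pi_jx)\qquad\text{whenever }x\in\Gamma\text{ and }\psi_j(x)\ge\frac1{2I}.
\]
Let $x,x'\in\Gamma$ be joined by a path in a stable leaf. For large $n$, the image of the path under $\sF^n$ is so short that some $\psi_j$ is at least $1/(2I)$ on all of it. The map $\pi_j$ is constant on this image. Hence holonomy along it sends $E^u_{\sF^nx}$ to $E^u_{\sF^nx'}$. Pulling back by $\phi^{Nn}$, we find that $E^u$ is holonomy invariant, contrary to {\bf H4}. This proves \eqref{eq:claim}. $\quad\blacksquare$

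\medskip

{\bf A uniform spectral gap.} Fix $s$ as in Lemma \ref{lmm:ve}. For $u\in L^2(\R^k)$ let
\[
[u]^2=\iint\frac{|u(x)-u(y)|^2}{|x-y|^{k+2s}}\,dx\,dy=c_{k,s}\int|\eta|^{2s}|\widehat u(\eta)|^2\,d\eta .
\]
For a function on the union of the planes we add these squares. Let $\cH$ be the Banach space of $L^2$ functions supported in $Y$ for which $\|\rho\|=[\rho]+\|\rho\|_{L^1}$ is finite. Let $\cH_0$ be the subspace of functions with total integral zero. Splitting the Fourier integral at a large radius gives, for every $\kappa>0$,
\begin{equation}\label{eq:interp}
\|\rho\|_{L^2}\le\kappa[\rho]+C_\kappa\|\rho\|_{L^1}.
\end{equation}
By Rellich's theorem, the unit ball of $\cH$ is relatively compact in $L^1$.

The next lemma is a version of Tsujii's inequality \cite{Tsu} for weighted branches of class $C^{1+\alpha}$. It is proved in Appendix \ref{app:LY}.

\begin{lemma}\label{lmm:LY}
There is $C_*$, depending only on $k$ and $s$, such that for all $n\ge1$, $\kappa>0$ and $\rho\in\cH$,
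\[
[\cL_G^n\rho]^2\le C_*\big(B_n^G(s)+\kappa\big)[\rho]^2+C_{n,\kappa}\|\rho\|_{L^2}^2 .
\]
\end{lemma}

\begin{lemma}\label{lmm:gap}
There are $C>0$ and $\theta_1<1$ such that each $\cL_G$ fixes a probability density $\rho_G\in\cH$, and $\|\cL_G^n\rho-\rho_G\|\le C\theta_1^n\|\rho\|$ for all probability densities $\rho\in\cH$.
\end{lemma}

\noindent{\bf Proof.} By Lemma \ref{lmm:ve}, we can choose $n_0$, $\kappa$ and $\varepsilon_0$ with $C_*(B^G_{n_0}(s)+\kappa)\le1/16$. Lemma \ref{lmm:LY} and \eqref{eq:interp} then give $[\cL_G^{n_0}\rho]\le\frac12[\rho]+C\|\rho\|_{L^1}$. They also show that the operators $\cL_G$ are uniformly bounded on $\cH$. Since $\cL_G$ does not increase the $L^1$ norm, iteration yields
\begin{equation}\label{eq:LY}
\|\cL_G^n\rho\|\le C_12^{-n/n_0}\|\rho\|+C_1\|\rho\|_{L^1}.
\end{equation}

We next show that the unperturbed chain forgets its initial density. Start two copies of it at points with $d_F(x,x')\le4C_0r_1$. By \eqref{eq:N}, they can be coupled so as to choose the same index $j$ with probability at least $1/2$. In that event they merge, by \eqref{eq:sameleaf}. Otherwise their new distance is at most $r_1+2C_0r_1\le4C_0r_1$, and we repeat. Together with \eqref{eq:track}, this gives for every probability measure $\xi$ on $Y$
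\begin{equation}\label{eq:merge}
\big\|\cL_F^{i+n}\xi-\cL_F^iF^{Nn}_*\xi\big\|_{TV}\le2^{1-i}.
\end{equation}

Suppose that $\xi$ is absolutely continuous. Each disk of $Y$ lies in the image of the submersion $\pi^F_{p_j}|_X$. So the part of $\xi$ on that disk is the projection of an absolutely continuous measure on the basin in $X$. Points with the same projection have asymptotic orbits, and therefore $F^{Nn}_*\xi\to\mu$ by {\bf H4}. The operator $\cL_F^i$ is weakly continuous, so $\cL_F^iF^{Nn}_*\xi\to\cL_F^i\mu$ as $n\to\infty$. This limit does not depend on $\xi$. As $i$ is arbitrary in \eqref{eq:merge}, $\cL_F^n\rho\to0$ weakly for every $\rho\in\cH_0$.

By \eqref{eq:LY}, the sequence $\cL^n_F\rho$ is relatively compact in $L^1$, so it tends to zero in $L^1$. The convergence is uniform on the unit ball of $\cH_0$, because that ball is relatively compact in $L^1$ and $\cL_F$ does not increase the $L^1$ norm.

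As $\varepsilon\to0$, the maps $g_a$ converge in $C^1$ and the weights $\chi_a$ converge uniformly. So $\cL_G^n\to\cL_F^n$ strongly on $L^1$ for each $n$, and again uniformly on that ball. We may thus choose $n_1$ and then $\varepsilon_0$ such that $\|\cL_G^{n_1}\rho\|_{L^1}\le\|\rho\|/(4C_1)$ on $\cH_0$. By \eqref{eq:LY}, for a large fixed $n_2$,
\[
\|\cL_G^{n_2+n_1}\rho\|\le\big(2C_1^22^{-n_2/n_0}+\tfrac14\big)\|\rho\|\le\tfrac12\|\rho\|,\qquad\rho\in\cH_0 .
\]
So $\cL_G^n$ tends to zero exponentially on $\cH_0$. For a probability density $\rho\in\cH$, apply this to $\cL_G\rho-\rho$ to see that $\cL^n_G\rho$ converges at the stated rate. Apply it to the difference of two densities to see that the limit does not depend on $\rho$. $\quad\blacksquare$

\medskip

\noindent{\bf Proof of Theorem \ref{thm:all}.} By \eqref{eq:track} and the contraction of $d_G$, every probability measure $\nu$ on $U$ satisfies
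\begin{equation}\label{eq:back}
W_1\big(G^{N(i+n)}_*\nu,\ G^{Ni}_*\cL_G^n\nu\big)\le C2^{-i}.
\end{equation}
Taking $\nu=\rho_G$ and $n=1$, we see that $G^{Ni}_*\rho_G$ converges at the rate $C2^{-i}$. We call the limit $\mu_G$.

Choose $t_0$ and $\varepsilon_0$ with $G^{t_0}(\overline\Omega)\subset U$, and let $t_0\le t<t_0+N$. The restriction of $\pi_j\circ G^{N+t}$ to a carrier is a submersion at the points that $G^{N+t}$ sends into $\overline B(p_j,r_1)$. For $G=F$ this holds because $TX$ and $E$ are invariant and transverse to $\cS^F$. For small $\varepsilon_0$ it persists, uniformly over all carriers, by the compactness of $\overline\Omega$ and $\Lambda$. These submersions are uniformly $C^{1+\alpha}$ on compact parts of a carrier.

Let $\xi$ be regular. Integration along the fibers shows that $\cL_GG^t_*\xi$ has a compactly supported $C^\alpha$ density, with a bound independent of $G$. Since $s<\alpha$, this density is bounded in $\cH$. Lemma \ref{lmm:gap} and \eqref{eq:back} give
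\[
W_1\big(G_*^{t+N(i+n)}\xi,\ \mu_G\big)\le C(2^{-i}+\theta_1^n).
\]
Taking $|i-n|\le1$, we obtain $W_1(G^t_*\xi,\mu_G)\le C\theta^t$ for all $t\ge0$, with $\theta=\max(1/2,\theta_1)^{1/(2N)}$. Hence $\mu_G$ is $G$-invariant. By {\bf H4}, $\mu_F=\mu$.

Let $\ell\ge2$ be a Lipschitz constant of $F$ on $K$. By induction, $|F^tx-G^tx|\le\varepsilon\ell^t$ on the support of $\xi$. Fix $T$. For $t\le T$ the error is at most $\varepsilon\ell^T$. For $t\ge T$,
\[
W_1(F^t_*\xi,G^t_*\xi)\le W_1(F^t_*\xi,F^T_*\xi)+\varepsilon\ell^T+W_1(G^T_*\xi,G^t_*\xi)\le4C\theta^T+\varepsilon\ell^T .
\]
The choice $T=\lfloor\log(1/\varepsilon)/\log(\ell/\theta)\rfloor$ gives the second bound in (i), with
\[
\gamma=\frac{\log(1/\theta)}{\log(\ell/\theta)}.
\]
The third bound follows by letting $t\to\infty$.

An absolutely continuous probability measure on a carrier is a limit of regular measures in total variation, and pushforwards do not increase that distance. So (ii) holds for such measures. It extends to their mixtures by the convexity of $W_1$ and dominated convergence. $\quad\blacksquare$

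\section{Climate forecasting without structural stability.}\label{sec:main}

We return to state-space systems and take $X=\zeta(\M)$, $F=\Phi$ and $G=\hat\Phi$. Conditions {\bf H1}--{\bf H4} concern $\phi$, and {\bf N}$(q)$ concerns $\Phi$. Norms of readouts are taken on the compact set $K$ of Section \ref{sec:dyn}.

\subsection{Predictions with accurate readouts.}

\begin{theorem}\label{thm:main}
Let the generalized synchronization $\zeta$ be an embedding, let $h$ be an exact readout, and assume {\rm\bf H2}.

\medskip

{\bf (a) Most horizons.} Suppose that $f,\zeta,h$ are $C^1$ and that {\rm{\bf H1}$(0)$}, {\rm{\bf N}$(0)$} and {\rm\bf H3} hold. For every $\delta>0$ there is $\varepsilon>0$ such that, whenever $\|\hat h-h\|_{C^1}\le\varepsilon$ and $\mu_0$ is admissible,
\[
\limsup_{T\to\infty}\frac1T\sum_{t=1}^TW_1(\nu_t,\hat\nu_t)\le\delta .
\]
Moreover, for $\mu_0$-a.e.\ $m$, every limit point of the empirical measures of the forecasts $\hat h(\hat\Phi^{t-1}(\zeta(m)))$ lies within $\delta$ of $\omega_*\mu$.

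\medskip

{\bf (b) All horizons.} Suppose that $f,\zeta,h$ are $C^3$, that {\rm{\bf H1}$(q)$} and {\rm{\bf N}$(q)$} hold for some $q>1$, and that {\rm\bf H4} holds. For each $R>0$ there are $\varepsilon_0>0$ and $\theta,\gamma\in(0,1)$ with the following property. If $\|\hat h\|_{C^3}\le R$ and $\varepsilon:=\|\hat h-h\|_{C^0}\le\varepsilon_0$, then $\hat\Phi$ has an invariant probability measure $\hat\mu$ such that, for every regular $\mu_0$,
\[
\sup_{t\ge1}W_1(\nu_t,\hat\nu_t)\le C\varepsilon^\gamma,\qquad W_1(\hat\nu_t,\hat h_*\hat\mu)\le C\theta^t .
\]
The constant $C$ depends on $\mu_0$ and $R$, but not on $\hat h$ or $t$. For every admissible $\mu_0$ the supremum tends to zero with $\varepsilon$, and
\[
\lim_{t\to\infty}W_1(\nu_t,\hat\nu_t)=W_1(\omega_*\mu,\hat h_*\hat\mu)\le C'\varepsilon^\gamma,
\]
with $C'$ independent of $\mu_0$ and $\hat h$.
\end{theorem}

\noindent{\bf Proof.} Put $\xi=\zeta_*\mu_0$. By \eqref{eq:readout},
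\[
W_1(\nu_t,\hat\nu_t)\le\|\hat h-h\|_{C^0}+\operatorname{Lip}(h)\,W_1(\Phi^{t-1}_*\xi,\hat\Phi^{t-1}_*\xi).
\]
The same inequality applies to empirical measures and to limit measures, and $h_*\zeta_*\mu=\omega_*\mu$.

In case (a), the chain rule shows that $\hat\Phi\to\Phi$ in $C^1$ as $\hat h\to h$ in $C^1$. Apply Theorem \ref{thm:avg}, with a smaller $\delta$, to both $G=\hat\Phi$ and $G=\Phi$. In case (b), $\|\hat\Phi\|_{C^3}$ is bounded in terms of $R$, and $\|\hat\Phi-\Phi\|_{C^0}\le C\varepsilon$. Apply Theorem \ref{thm:all}. $\quad\blacksquare$

\medskip

Condition {\bf N}$(q)$ depends on how $h$ is extended away from $\zeta(\M)$. A sufficiently contracting state map always admits a suitable extension.

\begin{proposition}\label{prop:readout}
Assume {\rm{\bf H1}$(q)$}. Let $\phi,\omega,\zeta$ be $C^{r+1}$, and let $f$ be $C^r$ with $\|D_xf\|\le c$, where $c\sup_\Lambda\|D\phi^{-1}\|\le1$. Let $\mathrm{pr}$ be the nearest-point projection onto $\zeta(\M)$. Then $h=\omega\circ\phi\circ\zeta^{-1}\circ\mathrm{pr}$ is an exact $C^r$ readout for which {\rm{\bf N}$(q)$} holds.
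\end{proposition}

\noindent{\bf Proof.} The projection is $C^r$ near $X=\zeta(\M)$. If $v$ is normal to $X$, then $Dh\,v=0$, so $D\Phi\,v=D_xf\,v$. Hence $\|\mathcal N_n\|\le c^n\le\|D\phi^n|_{E^s}\|$, where the last norm is that of $\M$. A change of metric alters $\beta_n$ by a bounded factor, so {\bf H1}$(q)$ implies {\bf N}$(q)$. $\quad\blacksquare$

\begin{remark}\normalfont
\begin{enumerate}
\item The condition on $c$ is of the kind used in \cite{GHO} to make the generalized synchronization differentiable. A delay line satisfies it in a suitably weighted Euclidean norm. If $L=\dim\M$, then {\bf N}$(q)$ is vacuous.
\item Networks with one hidden layer and $\tanh$ activation are dense in $C^3$ on compact sets \cite{HSW}. So there are such readouts for which the bound in (b) is arbitrarily small.
\item By convexity, (a) bounds the distance between Ces\`aro averages that is studied in \cite{LO}. It also shows that the horizons with an error above $\sqrt\delta$ have upper density at most $\sqrt\delta$.
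\item The theorem of \cite{LO} allows $C^1$ systems and arbitrary ergodic or mixing measures, provided that a nonsingular conjugacy exists. Theorem \ref{thm:main} concerns the physical measure of a smoother system, and it asks only accuracy and smoothness of the proxy.
\end{enumerate}
\end{remark}

\subsection{Predictions with $C^1$ accuracy alone.}

The exceptional horizons in part (a) cannot be removed, and the bound on higher derivatives in part (b) cannot simply be traded for $C^1$ accuracy. We show this for the solenoid map
\[
\phi(\vartheta,z)=\big(2\vartheta,\ z/10+e^{2\pi i\vartheta}/2\big)\qquad\text{on }\M=(\R/\mathbb Z)\times\{z\in\mathbb C:|z|<1\}.
\]
Its attractor is hyperbolic and mixing with $k=1$, so it satisfies all our hypotheses. We regard $\M$ as a solid torus in $\R^3$ and take $\omega=\zeta=\mathrm{id}$ and $f(x,u)=u$. Then $h=\Phi=\phi$ and $\hat\Phi=\hat h$. The construction accumulates many small, rapidly oscillating perturbations, a device also used by Avila and Bochi \cite{AB}.

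\begin{proposition}\label{prop:counter}
There are $c_0>0$ and a smooth, compactly supported initial density $\mu_0$ such that every $C^1$ neighborhood of $h$ contains
\begin{enumerate}
\item[(i)] a $C^1$ readout with $\limsup_{t\to\infty}W_1(\nu_t,\hat\nu_t)\ge c_0$, and
\item[(ii)] a $C^\infty$ readout with $\lim_{t\to\infty}W_1(\nu_t,\hat\nu_t)=0$ and $\sup_tW_1(\nu_t,\hat\nu_t)\ge c_0$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof.} We use the product metric, which is equivalent to the Euclidean one. The set $A=\{0.7<|z|<0.9\}$ is disjoint from $\phi(\M)$, so the open sets $\phi^t(A)$, $t\ge0$, are pairwise disjoint. Let $\chi(z)\in[0,1]$ be smooth, compactly supported in this annulus, and equal to $1$ on a smaller annulus. Let $\mu_0$ be uniform in $\vartheta$, with a smooth density in $z$ supported where $\chi=1$. Under the true dynamics the angle is uniformly distributed at all times.

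For $0<\epsilon<1/(2\pi)$ and $T\in\mathbb N$, define a compactly supported diffeomorphism of $A$ by
\[
\Theta_{\epsilon,T}(\vartheta,z)=\big(\vartheta-\epsilon\chi(z)2^{-T}\sin(2\pi2^T\vartheta),\ z\big).
\]
Fix $t$ and let $T\to\infty$. The map $\phi^t\circ\Theta_{\epsilon,T}\circ\phi^{-t}$ on $\phi^t(A)$ tends uniformly to the identity. Its derivative is
\[
\mathrm{Id}-2\pi\epsilon\,\chi(z)\cos(2\pi2^T\vartheta)\,(D\phi^t\,\partial_\vartheta)\otimes2^{-t}d\vartheta+o(1),
\]
and $|D\phi^t\,\partial_\vartheta|\le C2^t$. So for $T$ large in terms of $t$ and $\epsilon$, the map $\phi^{t+1}\circ\Theta_{\epsilon,T}\circ\phi^{-t}$ is within $C\epsilon$ of $\phi$ in $C^1$, with $C$ independent of $t$.

Given a sequence $\Theta_t$ of such diffeomorphisms or identities, put $\hat h=\phi^{t+1}\circ\Theta_t\circ\phi^{-t}$ on $\phi^t(A)$ and $\hat h=\phi$ elsewhere. By induction,
\begin{equation}\label{eq:comp}
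\hat h^n=\phi^n\circ\Theta_{n-1}\circ\dots\circ\Theta_0\quad\text{on }A .
\end{equation}
Where $\chi=1$, the map $\Theta_{\epsilon,T}$ acts on $2^T\vartheta$ as the circle map $\sigma_\epsilon(u)=u-\epsilon\sin2\pi u$. All orbits of $\sigma_\epsilon$ except that of $1/2$ converge to $0$.

We choose the $\Theta_t$ in stages, starting from $T_0=0$. Suppose that they are chosen for $t<T_{j-1}$. The image of $\mu_0$ under their composition has an angular density bounded by some $C_j$. Multiplying the angle by any $2^T$ preserves this bound. So there is $n_j$, independent of $T$, such that $\sigma_{\epsilon/j}^{n_j}$ brings the resulting law within $1/j$ of $\delta_0$ in $W_1$. Now choose $T_j\ge T_{j-1}+n_j$ so large that the $C^1$ estimate holds, with $\epsilon/j$ and $T=T_j$, for all $t<T_{j-1}+n_j$. Put $\Theta_t=\Theta_{\epsilon/j,T_j}$ for $T_{j-1}\le t<T_{j-1}+n_j$, and $\Theta_t=\mathrm{id}$ for the remaining $t<T_j$.

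The perturbations have disjoint supports, and those of stage $j$ have $C^1$ size at most $C\epsilon/j$. So $\hat h$ is $C^1$ and $\|\hat h-h\|_{C^1}\le C\epsilon$. By \eqref{eq:comp}, the angular marginal of $\hat\nu_{T_j}$ is within $1/j$ of $\delta_0$. The distance from $\delta_0$ to the uniform law is $1/4$, which proves (i).

For (ii), stop after stage $8$. Then $\hat h$ is smooth, and the error at time $T_8$ is at least $1/8$. By \eqref{eq:comp}, the later forecasts are the images under $\phi^t$ of a fixed absolutely continuous measure. They therefore converge to $\mu$, as does $\nu_t$. $\quad\blacksquare$

\section{Application to the Lorenz system}\label{sec:lorenz}

\subsection{The setting.}

Let $Z_t$ be the flow on $\R^3$ of the equations
\[
\dot m^1=10(m^2-m^1),\qquad\dot m^2=m^1(28-m^3)-m^2,\qquad\dot m^3=m^1m^2-\tfrac83m^3,
\]
and let $\Lambda$ be the Lorenz attractor. We use the following published facts, which rest on Tucker's computer-assisted theorem \cite{Tucker}.
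\begin{enumerate}
\item[{\bf L1.}] $\Lambda$ is an attracting set with a dominated splitting $E^s\oplus E$. The line field $E^s$ is uniformly contracted, and area is uniformly expanded in the plane field $E$. For some $q>1$ and $t>0$ we have $\|DZ_t|_{E^s}\|\,\|(DZ_t|_E)^{-1}\|\,\|DZ_t|_E\|^q<1$ on $\Lambda$. The stable foliation is $C^1$ and invariant under the flow (\cite[Section 2.2]{AMV}, \cite{AM17}).
\item[{\bf L2.}] There is a flow-invariant probability measure $\mu$ on $\Lambda$ that gives the time averages of Lebesgue-almost every point of the basin. Its exponents in $E$ are zero, in the flow direction, and one positive number. Its conditional measures on strong unstable curves, and on the surfaces that these sweep out under the flow, are equivalent to length and area. Every flow-invariant probability measure $m$ on $\Lambda$ satisfies $\Ent_m(Z_1)\le\int\log|\det DZ_1|_E|\,dm$, with equality exactly when $m=\mu$ (\cite{APPV,LY,Ara}, \cite[Appendix B]{CYZ}).
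\item[{\bf L3.}] The flow is Bernoulli with respect to $\mu$ \cite[Theorems 1 and 2]{LMP}.
\item[{\bf L4.}] There is a $C^1$ cross-section, met by $\mu$-almost every orbit, that is made of arcs of stable leaves indexed by $y\in[-1,1]$. A point of the arc $y\ne0$ returns after a time $\mathsf r(y)$ to the arc $\mathsf T(y)$. Both functions are $C^1$ on $[-1,1]\setminus\{0\}$, with $\mathsf T'>0$, $\mathsf T(0^+)=-1$, $\mathsf T(-1)\in(-1,0)$, and $\mathsf r(y)\to\infty$ as $y\to0$. The forward images under $\mathsf T$ of any open interval cover $(-1,1)$ (\cite[Section 2]{LMP}, \cite[Section 2]{AMV}).
\end{enumerate}

\subsection{Verification of the hypotheses.}

\begin{theorem}\label{thm:lorenz}
For every $\tau>0$, the map $\phi=Z_\tau$ satisfies {\rm{\bf H1}$(q)$} for some $q>1$, as well as {\rm\bf H2}, {\rm\bf H3} and {\rm\bf H4}. Hence both parts of Theorem \ref{thm:main} apply to the sampled Lorenz system, under the conditions on $f$, $\zeta$ and $h$ stated there.
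\end{theorem}

\noindent{\bf Proof.} Condition {\bf H1}$(q)$ follows from {\bf L1} by submultiplicativity. By {\bf L3}, $(\phi,\mu)$ is a K-system, and in particular it is mixing. Cutting off the vector field far from $\Lambda$ gives a $C^\infty$ flow on the sphere $S^3$, so \cite{New} completes the proof of {\bf H3}.

{\it Condition} {\bf H2}. Let $m$ be $\phi$-invariant. The measure $\bar m=\tau^{-1}\int_0^\tau(Z_t)_*m\,dt$ is invariant under the flow. It has the same entropy under $\phi$ as $m$, and the same integral of $\log J$. So {\bf L2} gives the inequality, with equality exactly when $\bar m=\mu$. In that case $m=\mu$, since $\mu$ is ergodic for $\phi$.

{\it The measure $\mu$ is attracting.} Let $\pi\colon B\to\R^2$ be the projection along the leaves in a chart $B$ of the stable foliation with $\mu(B)>0$. By {\bf L2}, $\pi_*(\mu|_B)$ is a mixture of measures, each equivalent to area on a nonempty open set. As $\R^2$ has a countable base, a positive proportion of these sets contain a common open disk $O$. Hence area on $O$ is absolutely continuous with respect to $\pi_*(\mu|_B)$.

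An absolutely continuous probability measure $\nu$ on $\pi^{-1}(O)$ therefore has the same projection as some probability measure $\nu'\ll\mu|_B$. Stable leaves contract and $\mu$ is mixing, so $(Z_t)_*\nu\to\mu$ as $t\to\infty$. By {\bf L2}, almost every point of the basin visits the open set $\pi^{-1}(O)$, and it does so at some rational time. Splitting an arbitrary absolutely continuous measure on the basin into countably many pieces according to this time, we see that its images converge to $\mu$.

{\it The bundle $E^u$ is not holonomy invariant.} As in \cite{LMP,AMV}, we exploit the unbounded return time. Suppose that $E^u$ is holonomy invariant on $\Gamma$. Replace $\Gamma$ by the set of Oseledets regular points $x$ with $Z_tx\in\Gamma$ for almost every $t$. The new set is invariant under the flow and has full measure. Holonomy invariance still holds on it, because any two of its points visit the old set at a common positive time.

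Near the cross-section, give the point $Z_tx$, with $x$ on the arc $y$, the coordinates $(y,t)$. These are constant along stable leaves. If the arc $y$ meets $\Gamma$, then $E^u$ projects, at all points of $\Gamma$ on that arc, to one and the same line. This line is transverse to the flow, so it is spanned by a vector $(1,b(y))$. Near the arc $y_0$, the map $Z_{\mathsf r(y_0)}$ acts in these coordinates as $(y,t)\mapsto(\mathsf T(y),\,t+\mathsf r(y_0)-\mathsf r(y))$. Hence, if $b$ is defined at $y\ne0$, it is defined at $\mathsf T(y)$, and
\begin{equation}\label{eq:cohom}
\mathsf T'(y)\,b(\mathsf T(y))=b(y)-\mathsf r'(y).
\end{equation}

By {\bf L2}, there is a strong unstable curve near the cross-section almost all of whose points lie in $\Gamma$. A piece of it projects to a $C^1$ graph $t=u(y)$ over an open interval, and $b=u'$ almost everywhere on that interval. By \eqref{eq:cohom} and {\bf L4}, $b$ is then defined almost everywhere on $(-1,1)$ and is essentially bounded near each point of $(-1,1)$. Since $\mathsf T(-1)\in(-1,0)$, equation \eqref{eq:cohom} shows that $b$ is essentially bounded near $-1$ as well.

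For small $y>0$, equation \eqref{eq:cohom} now gives $|\mathsf r'(y)|\le C(1+\mathsf T'(y))$ almost everywhere. The right-hand side is integrable, so $\mathsf r$ stays bounded as $y\to0^+$. This contradicts {\bf L4}, and {\bf H4} follows. $\quad\blacksquare$

\medskip

The simplest instance, $L=3$ and $F=Z_\tau$, needs no hypothesis on a synchronization. It answers the question of \cite{LO} about attracting measures for $C^3$-bounded perturbations.

\begin{corollary}\label{cor:lorenz}
Fix $\tau>0$, $R>0$ and $\Omega\supset\Lambda$. There are $\varepsilon_0>0$ and $\gamma>0$ such that every map $G$ with $\|G\|_{C^3}\le R$ and $\varepsilon:=\|G-Z_\tau\|_{C^0}\le\varepsilon_0$ has an invariant probability measure that attracts all absolutely continuous distributions on $\Omega$. For each compactly supported Lipschitz density $\xi$ on $\Omega$ the convergence is exponential, and
\[
\sup_{t\in\mathbb N}W_1\big((Z_{t\tau})_*\xi,\ G^t_*\xi\big)\le C(\xi,R)\,\varepsilon^\gamma .
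\]
\end{corollary}

\noindent{\bf Proof.} Combine Theorems \ref{thm:all} and \ref{thm:lorenz} with $X=\R^3$. $\quad\blacksquare$

\begin{remark}\normalfont
The corollary also covers numerical integrators. Let $G$ consist of $n$ steps of size $\tau/n$ of an explicit Runge-Kutta method of order $p$. For large $n$, the discrete Gronwall inequality bounds $\|G\|_{C^3}$ uniformly in $n$, and $\|G-Z_\tau\|_{C^0}=O(n^{-p})$. In exact arithmetic the error in distribution is therefore $O(n^{-p\gamma})$, uniformly in time.
\end{remark}

\section{Conclusions}\label{sec:concl}

Stable density forecasts do not require the proxy to be conjugate to the true system. For the attractors considered here, $C^1$ accuracy controls the error at most horizons, and in general it does no more. Uniform accuracy together with a bound on three derivatives controls the error at all horizons, with a H\"older rate. Both statements hold for the classical Lorenz system.

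Several questions remain. The exponent $\gamma$ comes from compactness arguments and is not explicit. The bound at all horizons uses a smooth stable foliation, which \cite{GL,TZ} suggest may be dispensable. As in \cite{LO}, we assume that the generalized synchronization is an embedding. Finally, the readout has to be accurate on a neighborhood of the embedded attractor. We have not shown that a particular training procedure achieves this, and we have not verified our hypotheses for the specific echo state network used in \cite{LO}.

\section*{Glossary of symbols}

\begin{center}
\begin{tabular}{ll}
\toprule
\textbf{Description} & \textbf{Symbol}\\
\midrule
Dynamical system, attractor, natural measure & $\phi$, $\Lambda$, $\mu$\\
Exact and learnt readouts; their autonomous systems & $h$, $\hat h$; $\Phi$, $\hat\Phi$\\
True and forecast distributions & $\nu_t$, $\hat\nu_t$\\
Stable, center-unstable and unstable spaces; Jacobian on $E$ & $E^s$, $E$, $E^u$; $J$\\
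Ambient map and its perturbation & $F$, $G$\\
Stable field, distance along leaves, projections along leaves & $\cS^G$, $d_G$, $\pi_j$\\
Disks, operator, branches and weights of the Markov chain & $Y$, $\cL_G$, $g_a$, $\chi_a$\\
\bottomrule
\end{tabular}
\end{center}

\appendix

\section{Appendices}\label{sec:app}

\subsection{The attractor in the state space.}\label{app:ambient}

\noindent{\bf Proof of Lemma \ref{lmm:ambient}.} (i) Choose $n$ with $\|\mathcal N_n\|\le1/4$ on $\Lambda$. Expanding $F^n$ at a point of $X$ nearest to $x$, we get $\dist(F^nx,X)\le\frac12\dist(x,X)$ for $x$ near $\Lambda$.

Let $K_1$ be a small compact neighborhood of $\Lambda$ in $X$ that $\phi$ maps into its relative interior. Let $K_2$ be the closed $\delta$-neighborhood of $K_1$ in $\R^L$. For $x\in K_2$, the point $F^nx$ lies within $\delta/2$ of a point of $X$. That point is within $C\delta$ of $\phi^n(K_1)$, so it belongs to $K_1$ when $\delta$ is small. Thus $F^n$ maps $K_2$ into its interior. The intersection of the forward images of $K_2$ is mapped onto itself by $F^n$ and lies in $X$ near $\Lambda$, so it equals $\Lambda$. Hence $\Lambda$ is asymptotically stable for $F^n$. By continuity and $F(\Lambda)=\Lambda$, it is asymptotically stable for $F$, which is equivalent to (i).

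(ii) In the splitting $E\oplus E^s\oplus(TX)^\perp$ over $\Lambda$, the derivative $DF$ is block upper triangular. Put $\cS'=E^s\oplus(TX)^\perp$. Let $A_n=DF^n|_E$, let $D_n$ be the diagonal block of $DF^n$ on $\cS'$, and let $A'$ be the block of $DF$ from $\cS'$ to $E$.

The off-diagonal block of $D_n$ is a sum of $n$ terms. Each is a product of an iterate on $E^s$, one bounded factor, and an iterate on the normal bundle. Since $\beta_{i+n}(x)\le\beta_i(x)\beta_n(\phi^ix)$, conditions {\bf H1}$(q)$ and {\bf N}$(q)$ give $\|D_n\|\beta_n\le Cn\theta_0^n$ for $n\ge1$. Therefore the series
\[
\sigma_x=-\sum_{n\ge0}A_{n+1}(x)^{-1}A'(\phi^nx)D_n(x)
\]
converges uniformly. It vanishes on $E^s$ and satisfies $A_1\sigma_x+A'=\sigma_{\phi x}D_1$. Its graph $\cS$ is thus invariant and contains $E^s$, and $\|DF^n|_{\cS}\|\le C\|D_n\|$. $\quad\blacksquare$

\subsection{Smoothness of the stable foliation.}\label{app:foliation}

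\noindent{\bf Proof of Lemma \ref{lmm:foliation}.} {\it The invariant field.} Write $\bar G=G^{N_0}$, with $N_0$ to be chosen. Let $P_x$ be a smooth field of projections near $\Lambda$ that approximates, on $\Lambda$, the projection onto $E$ along $\cS$. Write $A_{11},A_{12},A_{21},A_{22}$ for the blocks of $D\bar G(x)$, where the index $1$ refers to the range of $P$ and the index $2$ to its kernel. The preimage under $D\bar G(x)$ of the graph of a linear map $\sigma$ from the kernel to the range of $P_{\bar Gx}$ is the graph of
\[
\Gamma(x,\sigma)=(A_{11}-\sigma A_{21})^{-1}(\sigma A_{22}-A_{12}).
\]
We extend $\Gamma$ to all $L\times L$ matrices of norm at most $1$ by first replacing $\sigma$ with $P_{\bar Gx}\,\sigma\,(\mathrm{Id}-P_{\bar Gx})$.

First take $N_0$ large, using Lemma \ref{lmm:ambient}(ii). Then choose $P$, $U$ and $\varepsilon_0$ so that $A_{12}$ and $A_{21}$ are as small as we wish near $\overline U$. Then $\Gamma$ is uniformly bounded in $C^2$, takes values in the unit ball, and satisfies
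\[
\|\partial_\sigma\Gamma(x,\sigma)\|\,\max(1,\|D\bar G(x)\|)^{1+\alpha}\le1/4 .
\]
The sequence $\sigma_0=0$, $\sigma_{n+1}(x)=\Gamma(x,\sigma_n(\bar Gx))$ therefore converges uniformly on $U$. No inverse of $\bar G$ is involved. The limit $\sigma^G$ depends continuously on $G$ in the uniform norm. Its graph $\cS^G$ satisfies (i) when $N_0$ is large. The identity $\cS^F=\cS$ on $\Lambda$ follows from the uniqueness of the fixed point.

{\it Regularity.} By the chain rule,
\[
D\sigma_{n+1}(x)=\partial_x\Gamma+\partial_\sigma\Gamma\circ D\sigma_n(\bar Gx)\circ D\bar G(x).
\]
So $\sup\|D\sigma_{n+1}\|\le C+\frac14\sup\|D\sigma_n\|$, and these derivatives are uniformly bounded. Let $|\cdot|_\alpha$ be the $\alpha$-H\"older seminorm on $U$. For close points $x,x'$ we have $|\bar Gx-\bar Gx'|\le2\max(1,\|D\bar G(x)\|)\,|x-x'|$, and the segment between the two images lies in $U$. For distant points we use the uniform bound. The same formula then gives $|D\sigma_{n+1}|_\alpha\le C+\frac12|D\sigma_n|_\alpha$. Hence $\sigma^G$ is uniformly bounded in $C^{1+\alpha}$. By compactness, $\sigma^G\to\sigma^F$ locally in $C^1$.

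{\it Integrability.} Let $\mathcal T_x(u,v)\in\R^L/\cS^G_x$ be the Lie bracket, modulo $\cS^G$, of sections of $\cS^G$ through $u$ and $v$. This tensor is bounded on $U$. If $\varpi$ is a local $\R^k$-valued $1$-form with kernel $\cS^G$, then $\varpi(\mathcal T(u,v))=-d\varpi(u,v)$. By (i), $\bar G^*\varpi$ is again such a form, and $d\bar G^*\varpi=\bar G^*d\varpi$. Hence
\[
\mathcal T_x(u,v)=\bar A_x^{-1}\,\mathcal T_{\bar Gx}(D\bar G\,u,D\bar G\,v),
\]
where $\bar A_x$ is the isomorphism that $D\bar G(x)$ induces on the quotients. For large $N_0$, Lemma \ref{lmm:ambient}(ii) and the choices above give $\|\bar A_x^{-1}\|\,\|D\bar G|_{\cS^G_x}\|\le1$. Thus $\sup\|\mathcal T\|\le\frac12\sup\|\mathcal T\|$, and $\mathcal T=0$.

{\it Projections.} For $p\in\Lambda$, write $x=p+y+z$ with $y\in E_p$ and $z\in\cS_p$. On a ball of uniform radius about $p$, the space $\cS^G_x$ is the graph of a map $\tilde\sigma(y,z)\colon\cS_p\to E_p$ of norm at most $1$. For $x$ in a smaller ball, solve $\dot y(t)=\tilde\sigma(y(t),tz)z$ with $y(1)=y$, and put $\pi^G_p(x)=p+y(0)$. The path $p+y(t)+tz$ is tangent to $\cS^G$ and has length at most $2|z|\le C_0|x-p|$. By the Frobenius theorem, $\pi_p^G$ is a submersion with kernel $\cS^G$. Property (iii) follows from the dependence of solutions of a $C^{1+\alpha}$ differential equation on the initial value, on parameters and on the vector field. $\quad\blacksquare$

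\subsection{A Lasota-Yorke inequality.}\label{app:LY}

\noindent{\bf Proof of Lemma \ref{lmm:LY}.} We use four properties of the seminorm. The first three are read off from the double integral.
\begin{enumerate}
\item[(S1)] For finitely many bounded $\alpha$-H\"older functions $\varphi_i$, we have $\sum_i[\varphi_iu]^2\le2\|\sum_i\varphi_i^2\|_\infty[u]^2+C\|u\|_{L^2}^2$. Here $C$ depends on their number and their H\"older norms, and we use $s<\alpha$.
\item[(S2)] If at most $M$ of the functions $u_l$ are nonzero at any point, then $[\sum_lu_l]^2\le2M\sum_l[u_l]^2$.
\item[(S3)] If $\Psi$ is a $C^{1+\alpha}$ diffeomorphism of $\R^k$ with $\|D\Psi-\mathrm{Id}\|\le1/2$, then $[\Psi_*u]^2\le C_{k,s}[u]^2+C\|u\|_{L^2}^2$. This follows from a bi-Lipschitz change of variables and (S1) for the Jacobian factor.
\item[(S4)] If $\mathsf A_b$ are invertible affine maps with linear parts $A_b$, and $c_b>0$, then
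\[
\Big[\sum_bc_b(\mathsf A_b)_*u_b\Big]^2\le\Big(\sup_{|\eta|=1}\sum_b\frac{c_b}{|\det A_b|}|A_b^\top\eta|^{-2s}\Big)\sum_bc_b[u_b]^2 .
\]
\end{enumerate}
For (S4), note that the Fourier transform of $(\mathsf A_b)_*u_b$ has modulus $|\widehat u_b(A_b^\top\eta)|$. By the Cauchy-Schwarz inequality,
\[
|\eta|^{2s}\Big(\sum_bc_b|\widehat u_b(A_b^\top\eta)|\Big)^2\le\Big(\sum_b\frac{c_b\,|\eta|^{2s}}{|\det A_b|\,|A_b^\top\eta|^{2s}}\Big)\sum_bc_b\,|\det A_b|\,|A_b^\top\eta|^{2s}\,|\widehat u_b(A_b^\top\eta)|^2 .
\]
Integrating in $\eta$ proves (S4).

Fix $n$. The branches $g_b$ of length $n$ and their inverses are uniformly $C^{1+\alpha}$ near the supports of their weights. The weights $\chi_b$ are uniformly Lipschitz, and their supports stay at a uniform distance from the boundaries of the domains. Take a finite smooth partition of unity $(\lambda_l)$ over $Y$, with $\sum_l\lambda_l\le1$, supported in balls of a small radius $\delta$ about points $y_l\in Y$, and with overlap bounded in terms of $k$.

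Consider the pairs $(b,l)$ for which $\chi_b\cdot(\lambda_l\circ g_b)$ is not identically zero. For small $\delta$, the point $x_{bl}=g_b^{-1}(y_l)$ exists, and this function is supported within $C_n\delta$ of it. Let $\mathsf A_{bl}$ be the affine approximation of $g_b$ at $x_{bl}$. Cutting off $\mathsf A_{bl}^{-1}\circ g_b-\mathrm{id}$ at the scale $C_n\delta$, we can write $g_b=\mathsf A_{bl}\circ\Psi_{bl}$ on the support, with $\Psi_{bl}$ as in (S3). Put
\[
c_{bl}=\chi_b(x_{bl})+C'_n\delta,\qquad\varphi_{bl}=\frac{\chi_b\cdot(\lambda_l\circ g_b)}{c_{bl}},
\]
where $C_n'>0$ is so large that $\chi_b\le c_{bl}$ on the support. Then
\[
\lambda_l\,\cL_G^n\rho=\sum_bc_{bl}\,(\mathsf A_{bl})_*(\Psi_{bl})_*(\varphi_{bl}\rho),\qquad\sum_{b,l}c_{bl}\,\varphi_{bl}^2\le\sum_{b,l}\chi_b\cdot(\lambda_l\circ g_b)\le1 .
\]
For each $l$, the supremum in (S4) is at most $B_n^G(s)+C''_n\delta$. We choose $\delta$ with $C_n''\delta\le\kappa$. Applying (S2), (S4) and (S3) in turn, we obtain
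\[
[\cL_G^n\rho]^2\le C_{k,s}\big(B^G_n(s)+\kappa\big)\sum_{b,l}\big[\sqrt{c_{bl}}\,\varphi_{bl}\,\rho\big]^2+C_{n,\kappa}\|\rho\|^2_{L^2}.
\]
By (S1), the sum is at most $2[\rho]^2+C_{n,\kappa}\|\rho\|_{L^2}^2$. $\quad\blacksquare$

\end{document}
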